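\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=2pt,topsep=3pt}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Fr}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ft}{\mathrm{F}}
\newcommand{\MinCov}{\mathsf{MinCov}}
\newcommand{\NVirt}{\mathsf{NVirt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Structure Theorem\\ for Small Cancellation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

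\begin{document}
\maketitle

\begin{abstract}
Atkarskaya, Kanel-Belov, Plotkin and Rips defined small cancellation rings as quotients of the group algebra of a free group by relations subject to three axioms. Their main theorem describes all linear dependencies inside each term of a certain filtration. We give a short self-contained proof of this theorem, with the same axioms, the same constant and the same filtration. We deduce that the ring is non-zero, and obtain a linear basis, a tensor product description of the graded components and a greedy reduction procedure.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field, $\Fr$ a free group, and $\I$ the ideal of $k\Fr$ generated by a set of polynomials $\Rel$. A relation that involves a subword of a monomial $U$ gives an evident linear dependency between $U$ and other monomials. One would like to know the following.

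\medskip
{\it If the relations overlap only slightly, is every dependency among monomials of bounded complexity a sum of evident ones of no greater complexity?}
\medskip

For groups, questions of this kind are answered by Greendlinger's Lemma~\cite{LS}. For rings, a positive answer is the main theorem of Atkarskaya, Kanel-Belov, Plotkin and Rips~\cite{AKPR}.

\subsection{Background and results}

The theory grew out of an example in which a binomial is made invertible~\cite{AKPR0}. It is developed in~\cite{AKPR}, summarized in~\cite{AKPR1}, and applied to non-amenability in~\cite{At}. The proof of the main theorem takes up most of the 219 pages of~\cite{AKPR}, and we know of no other proof. Here we prove the theorem from the axioms alone. The terms in its statement are defined in Sections~\ref{s:axioms}--\ref{s:virtual}.

\begin{theorem}[{\cite[Theorem 1]{AKPR}}]\label{t:main}
Suppose that $\Rel$ satisfies the Compatibility Axiom, the Small Cancellation Axiom and one of the two Isolation Axioms, with $\tau\ge10$. For every $n\ge0$, the space $\Ft_n(k\Fr)\cap\I$ is the linear span of the polynomials $L\cdot p\cdot R$, where $LuR$ is a monomial in $\Ft_n(k\Fr)$, $u$ is a virtual member of its chart, and $p\in\Rel$ has $u$ as a monomial.
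\end{theorem}

The argument gives a slightly stronger statement, in which neither the filtration nor virtual members appear. For a set $Y$ of monomials, $kY$ denotes its linear span.

\begin{theorem}\label{t:closed}
Under the same assumptions, let $Y$ be a set of monomials that is closed under replacements of members of the chart. Then $kY\cap\I$ is spanned by the layouts of members of the charts of monomials from $Y$.
\end{theorem}

The corresponding statement in~\cite[Section 8.1]{AKPR} requires $Y$ to be closed under replacements of all virtual members.

\subsection{Overview of the proof}

The definitions come from~\cite{AKPR}, and so does the general plan: the complexity of a monomial does not grow under replacements, replacements in different positions commute, the Isolation Axiom tells their results apart, and an argument in the style of Bergman's Diamond Lemma~\cite{Be} finishes the proof. The elementary lemmas of Sections~\ref{s:basic} and~\ref{s:repl} also have counterparts there. Three changes make the proof short.

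\emph{Tracing backwards.} The end of a long occurrence moves when its neighbour is replaced, and one must show that such moves do not accumulate. In~\cite[Sections 5 and 6]{AKPR} this is done by classifying the possible configurations and following them forwards through nested inductions. We trace the replaced neighbour backwards, and find that it descends from the word inserted by the previous replacement on the same side (Lemma~\ref{l:track}). No classification is needed.

\emph{Replacements as multiplications.} In~\cite[Section 7]{AKPR} each pending replacement is rewritten after every other one, according to the current overlaps. We use instead that if $W$ and $V$ come from $U$ by replacements in two positions, then performing both gives $W\cdot U^{-1}\cdot V$, whatever cancellations occur. This expression is bilinear in $W$ and $V$, so it applies to polynomials as well.

\emph{An order defined by equivalence classes.} We compare monomials through their classes under replacements to the right of a given position. Then only two positions have to be considered at a time, and the diamond argument is applied once, to the whole ideal. The map from a tensor product in~\cite[Section 8.2]{AKPR} and the passage from subspaces generated by one monomial to the filtration both drop out of the proof. The tensor product description becomes a corollary.

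\subsection{Route map}

In {\bf Sections~\ref{s:axioms}} and {\bf\ref{s:basic}} we state the axioms and their first consequences. {\bf Section~\ref{s:repl}} treats a single replacement. In {\bf Section~\ref{s:virtual}} we define the filtration and show that replacements respect it. {\bf Section~\ref{s:two}} treats replacements in two positions and contains the only use of the Isolation Axiom. Both theorems are proved in {\bf Section~\ref{s:main}}, and the corollaries in {\bf Section~\ref{s:basis}}. Section numbers of~\cite{AKPR} refer to the arXiv version.

\section{The small cancellation axioms}\label{s:axioms}

Fix a basis of $\Fr$. Its elements and their inverses are \emph{letters}. Elements of $\Fr$ are reduced words, also called \emph{monomials}. We denote a product by $A\cdot B$, and omit the dot only when nothing cancels.

Let $\Rel\subseteq k\Fr$ be a set of non-zero polynomials, called \emph{relations}, and let $\I$ be the ideal they generate. A polynomial \emph{contains} the monomials that have non-zero coefficients in it. Let $\Mon$ be the set of monomials contained in relations. Two monomials, possibly equal, are \emph{incident} if some relation contains both.

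\begin{condition}[Compatibility Axiom]\label{c:comp}
The set $\Rel$ is closed under multiplication by non-zero scalars. If $\ell$ is a letter and a monomial of $p\in\Rel$ begins with $\ell^{-1}$, then $\ell\cdot p\in\Rel$. If a monomial of $p$ ends with $\ell^{-1}$, then $p\cdot\ell\in\Rel$.
\end{condition}

Thus if a relation $p$ contains $ucv$, then $u^{-1}\cdot p\cdot v^{-1}\in\Rel$. In particular, $\Mon$ is closed under taking subwords.

\begin{definition}\label{d:piece}
A word $c\in\Mon$ is a \emph{small piece}, or simply a \emph{piece}, if $c=1$, or if there are a relation $p$ containing a monomial $ucv$ and a word $u'cv'\in\Mon$ such that
\[
u'\cdot u^{-1}\cdot p\notin\Rel\quad\text{or}\quad p\cdot v^{-1}\cdot v'\notin\Rel .
\]
The \emph{measure} $\Lambda(a)$ of $a\in\Mon$ is the least number of pieces with product $a$, or $\infty$ if $a$ is not a product of pieces.
\end{definition}

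A subword of a piece is a piece, with the same witnesses. Hence $\Lambda$ does not increase on passing to a subword, and $\Lambda(ab)\le\Lambda(a)+\Lambda(b)$. Fix an integer $\tau\ge10$.

\begin{condition}[Small Cancellation Axiom]\label{c:sc}
Every non-zero linear combination of relations contains a monomial of measure at least $\tau+1$.
\end{condition}

An \emph{occurrence} in a word is a subword together with its position. A \emph{maximal occurrence} is a non-empty occurrence of an element of $\Mon$ that lies in no longer such occurrence. Write $u\approx v$ if there is a finite sequence from $u$ to $v$ whose terms all have measure at least $\tau-2$ and whose consecutive terms are incident.

\begin{condition}[Isolation Axiom, right-sided]\label{c:iso}
Let $x\approx x'$ with $x\ne x'$, and let $c\in\Mon$ with $\Lambda(c)\ge\tau-2$. Suppose that $x$ and $x'$ are maximal occurrences in the reduced words $xc$ and $x'c$. Let $sc$ and $s'c$ be the maximal occurrences containing $c$ in these two words. If $scr\approx s'cr'$ for some pieces $r,r'$, then $x\cdot s^{-1}\ne x'\cdot s'^{-1}$.
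\end{condition}

The left-sided axiom is the mirror image of this one. Reading words backwards exchanges the two and preserves every other notion in Theorems~\ref{t:main} and~\ref{t:closed}. So we assume Conditions~\ref{c:comp}--\ref{c:iso} from now on.

\section{Maximal occurrences and layouts}\label{s:basic}

The maximal occurrences in a word $U$ form its \emph{chart}. None of them contains another, so they are ordered from left to right. Two of them are \emph{neighbours} if they overlap or touch. Their \emph{overlap} is their common part, which may be empty. A maximal occurrence is \emph{large} if its measure is at least $3$, and a \emph{member} (of the chart) if its measure is at least $\tau$.

Let $a$ be a maximal occurrence in $U=LaR$. If a relation $p$ contains $a$, then $L\cdot p\cdot R$ is a \emph{layout of $a$}. If $a'$ is incident to $a$, the passage from $U$ to $L\cdot a'\cdot R$ is a \emph{replacement of $a$}.

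\begin{lemma}\label{l:basic}
\begin{enumerate}
\item Suppose that $c$ is not a piece, a relation $p$ contains $ucv$, and $u'c,\,cv'\in\Mon$. Then $u'\cdot u^{-1}\cdot p\cdot v^{-1}\cdot v'\in\Rel$. In particular, $u'cv'\in\Mon$.
\item An occurrence of an element of $\Mon$ that is not a piece lies in exactly one maximal occurrence. So overlaps are pieces.
\item A large occurrence is not covered by the other maximal occurrences. So no large occurrence lies between two neighbours, and a maximal occurrence has at most one large neighbour on each side.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Definition~\ref{d:piece} first on the left and then on the right. By (1), if two maximal occurrences share a word that is not a piece, their union belongs to $\Mon$, so they coincide. This gives (2). The other maximal occurrences cover only a prefix and a suffix of a given one, and both are pieces. This gives (3).
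\end{proof}

We say that a relation $p$ \emph{fits} a pair of words $(L,R)$ if $\ell\cdot p\notin\Rel$ for the last letter $\ell$ of $L$, and $p\cdot\rho\notin\Rel$ for the first letter $\rho$ of $R$. An empty word imposes no condition.

\begin{lemma}\label{l:fit}
\begin{enumerate}
\item Suppose that $p$ fits $(L,R)$ and contains $a\ne1$. Then $LaR$ is reduced. If $a$ is not a piece, it is a maximal occurrence in $LaR$.
\item If $a$ is a maximal occurrence in $LaR$, then every relation containing $a$ fits $(L,R)$.
\item Every polynomial $A\cdot p\cdot B$ with $A,B\in\Fr$ and $p\in\Rel$ is a layout of a member. In particular, such layouts span $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\ell$ cancels with $a$, then $\ell\cdot p\in\Rel$ by Condition~\ref{c:comp}. If $a$ is not a piece and $\ell a\in\Mon$, then $\ell\cdot p\in\Rel$ by Lemma~\ref{l:basic}(1). The same holds for $\rho$.

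(2) If $\ell\cdot p$ or $p\cdot\rho$ were a relation, then $\ell a$ or $a\rho$ would be in $\Mon$.

(3) Move letters from $A$ and $B$ into the relation for as long as it remains a relation. We arrive at $L\cdot p'\cdot R$, where $p'$ fits $(L,R)$. By Condition~\ref{c:sc}, $p'$ contains some $a$ with $\Lambda(a)\ge\tau+1$. By (1), $a$ is a member in $LaR$.
\end{proof}

\section{How a replacement influences large occurrences}\label{s:repl}

Let $a$ be a large occurrence in $U=LaR$, and let $a'\ne1$ be incident to $a$. By Lemma~\ref{l:fit}, the word $U'=La'R$ is reduced, and $a'$ is either a piece or a maximal occurrence in $U'$.

For a maximal occurrence $b\ne a$ in $U$, let $\widehat b$ be its part outside $a$. This is a non-empty occurrence in $L$ or in $R$, hence also in $U'$. An \emph{image} of $b$ is a maximal occurrence in $U'$ containing $\widehat b$.

\begin{definition}
A replacement of $a$ by $a'$ is \emph{admissible} if $\Lambda(a)\ge\tau-2$, $a'\ne1$, and $a'$ is not covered by the images of the large occurrences other than $a$.
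\end{definition}

By Lemma~\ref{l:basic}(3), a replacement with $\Lambda(a)\ge\tau-2$ and $\Lambda(a')\ge3$ is admissible.

\begin{lemma}\label{l:step}
Let $b$ be a large occurrence to the right of $a$, and write $b=s\widehat b$.
\begin{enumerate}
\item The occurrence $b$ has exactly one image, and it has the form $b'=s'\widehat b$. If $b$ is not a neighbour of $a$, then $b'=b$, and $b'$ neither meets nor touches $a'$. Left multiplication by $U'\cdot U^{-1}$ takes layouts of $b$ to layouts of $b'$.
\item If the replacement is admissible and $b$ is a neighbour of $a$, then $s'$ is a piece and a proper suffix of $a'$.
\end{enumerate}
The mirror statements hold to the left of $a$, with right multiplication by $U^{-1}\cdot U'$. Moreover, an admissible replacement has the following properties.
\begin{enumerate}[start=3]
\item Taking images preserves the order of the large occurrences other than $a$. Two of them are neighbours if and only if their images are, and the overlap is unchanged.
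\item Every maximal occurrence $d\ne a'$ in $U'$ with $\Lambda(d)\ge6$ is the image of a large occurrence other than $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $s$ is a piece, $\widehat b$ is not, so the image is unique. If it extended to the right of $\widehat b$, then $b$ could be extended too, by Lemma~\ref{l:basic}(1). If $b$ is not a neighbour of $a$, the letter before $b$ lies in $R$, so $b$ stays maximal. Now write $U=AbB$ and $U'=A'b'B$, and let $q$ be a relation containing $b$. By Lemma~\ref{l:basic}(1), $q'=s'\cdot s^{-1}\cdot q$ is a relation. It contains $b'$, and $U'\cdot U^{-1}\cdot(A\cdot q\cdot B)=A'\cdot q'\cdot B$.

(2) By admissibility $b'$ does not contain $a'$, so $s'$ is a proper suffix of $a'$. It is therefore a subword of a piece or an overlap of two maximal occurrences.

(3) Two occurrences on opposite sides of $a$ are not neighbours, since $a$ is large. By admissibility their images are distinct and are not neighbours either. Of two large occurrences on the same side, the farther one is not a neighbour of $a$. So by (1) it is unchanged, and so is the far end of the nearer one.

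(4) As in (2), the part of $d$ inside $a'$ is a piece. So its part in $L$ or its part in $R$ has measure at least $3$. The maximal occurrence of $U$ containing that part has image $d$.
\end{proof}

Let $\MinCov(U)$, abbreviated to $N(U)$, be the least number of maximal occurrences needed to cover all letters of $U$ that belong to $\Mon$. Allowing arbitrary occurrences of elements of $\Mon$ gives the same number.

\begin{lemma}\label{l:cov}
\begin{enumerate}
\item We have $N(A\cdot B)\le N(A)+N(B)$. If $a$ is a large occurrence in $LaR$, then $N(LaR)=N(L)+1+N(R)$.
\item A replacement of $a$ with $\Lambda(a)\ge\tau-2$ does not increase $N$. If it is not admissible, it decreases $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restrict coverings of $A$ and $B$ to the parts that survive cancellation. For the equality, note that a covering of $LaR$ by maximal occurrences includes $a$, and each of its other elements meets just one of $L$ and $R$.

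(2) By (1), $N(L\cdot a'\cdot R)\le N(U)$, with strict inequality if $a'=1$. Suppose that $a'\ne1$ is covered by images of large occurrences. A minimal covering of $U$ includes all large occurrences. Discard $a$ from it and take one image of each remaining element. This gives a covering of $U'$ with at most $N(U)-1$ elements.
\end{proof}

\section{Virtual members and the filtration}\label{s:virtual}

Consider a sequence of admissible replacements $U_0\to\dots\to U_K$, $K\ge0$, in which step $t$ replaces $a_t$ in $U_t$ by $a_t'$. Consider also maximal occurrences $b_t$ in $U_t$ such that
\begin{equation}\label{e:track}
b_t\ne a_t\quad\text{and}\quad b_{t+1}\text{ is an image of }b_t\qquad(0\le t<K).
\end{equation}

\begin{definition}\label{d:virt}
A maximal occurrence $b_0$ in $U_0$ is a \emph{virtual member} (of the chart) if $\Lambda(b_0)\ge\tau-2$ and there are such sequences with $\Lambda(b_K)\ge\tau$. The \emph{core} of a virtual member is what remains after removing its overlaps with other virtual members.
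\end{definition}

Taking $K=0$ shows that every member is virtual. We call a sequence~\eqref{e:track} a \emph{track} if all $b_t$ are large.

\begin{lemma}\label{l:track}
For every track there is an occurrence $m$ in $b_0$, met by none of the $a_t$, such that $b_t=s_tms_t'$ with pieces $s_t,s_t'$ for all $t$. In particular, $\Lambda(b_t)\le\Lambda(b_{t'})+2$ for all $t,t'$.
\end{lemma}

\begin{proof}
We use induction on $K$, the case $K=0$ being trivial. Call step $t$ \emph{left} or \emph{right} if $a_t$ is a left or right neighbour of $b_t$. By Lemma~\ref{l:step}, a left step removes a piece from the beginning of $b_t$, inserts another piece, and keeps the rest, which is not a piece. So it does not affect any suffix that is a piece. Right steps behave symmetrically, and other steps do not change $b_t$.

It suffices to prove that \emph{if $i<j$ are consecutive left steps, then the prefix removed at step $j$ is the one inserted at step $i$}, together with the symmetric claim. Indeed, all left steps then exchange a prefix in front of one fixed point, and all right steps exchange a suffix behind another. As the $b_t$ are large, these prefixes and suffixes are disjoint, and $m$ is the word between them.

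Put $c_j=a_j$. We extend this backwards to a track $c_{i+1},\dots,c_j$ in which each $c_t$ is a left neighbour of $b_t$, always with the same overlap. Suppose that $c_{t+1},\dots,c_j$ have been found, where $t\ge i$. By the induction hypothesis, $\Lambda(c_{t+1})\ge\tau-4\ge6$. So Lemma~\ref{l:step}(4) leaves two possibilities.
\begin{itemize}
\item $c_{t+1}=a_t'$. Then step $t$ is left by Lemma~\ref{l:step}(1), and so $t=i$.
\item $c_{t+1}$ is the image of a large occurrence $c_t\ne a_t$. By Lemma~\ref{l:step}(3), $c_t$ is a left neighbour of $b_t$ with the same overlap. Since $b_t$ has only one large left neighbour, step $t$ is not left. So $t>i$, and we continue.
\end{itemize}
The process therefore ends with $c_{i+1}=a_i'$. Hence the overlap of $a_j$ with $b_j$ equals the overlap of $a_i'$ with $b_{i+1}$, as claimed.
\end{proof}

\begin{corollary}\label{c:virt}
\begin{enumerate}
\item A large occurrence is virtual if and only if it begins a track that ends with a member. In particular, it is virtual if its image under an admissible replacement is virtual.
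\item The core of a virtual member has measure at least $\tau-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If a track ends with a member, then $\Lambda(b_0)\ge\tau-2$ by Lemma~\ref{l:track}. Conversely, the sequence in Definition~\ref{d:virt} is a track. Indeed, if $b_0,\dots,b_t$ is a track, then $\Lambda(b_t)\ge\tau-4$, and so $\Lambda(b_{t+1})\ge\tau-5\ge3$.

(2) Take a track from the given virtual member to a member. Precede it by the steps that replace each virtual neighbour by itself; these steps are admissible. The occurrence $m$ of Lemma~\ref{l:track} then lies in the core, and $\Lambda(m)\ge\tau-2$.
\end{proof}

Let $\NVirt(U)$ be the number of virtual members of $U$. The \emph{$f$-characteristic} of $U$ is the pair
\[
f(U)=(\MinCov(U),\NVirt(U)),
\]
and pairs are compared lexicographically. Virtual members are large, so $\NVirt(U)\le\MinCov(U)$. List the pairs of integers $(r,s)$ with $r\ge s\ge0$ in increasing order as $t(0),t(1),\dots$. The filtration is
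\[
\Ft_n(k\Fr)=k\{U\in\Fr\mid f(U)\le t(n)\}.
\]

\begin{proposition}\label{p:mono}
Let $U'$ come from $U$ by replacing a virtual member $a$ by $a'$. Then $f(U')\le f(U)$, with equality if and only if $a'$ is a virtual member of $U'$. In that case the other virtual members of $U'$ are exactly the images of the other virtual members of $U$.
\end{proposition}

\begin{proof}
If the replacement is not admissible, then $a'$ is not virtual and $N$ decreases. Suppose it is admissible. Then $N$ does not increase. By Lemma~\ref{l:step}(4) and Corollary~\ref{c:virt}(1), each virtual member of $U'$ other than $a'$ is the unique image of a virtual member of $U$ other than $a$. So $\NVirt$ does not increase, and it decreases if $a'$ is not virtual. If $a'$ is virtual, apply the same argument to the reverse replacement.
\end{proof}

\section{Replacements in two positions}\label{s:two}

Number the virtual members of $U$ from left to right as $v_1(U),v_2(U),\dots$. An \emph{$i$-step} $U\to W$ is a replacement of $v_i(U)$, and an \emph{$i$-layout at $U$} is a layout of $v_i(U)$. A step is \emph{level} if $f(W)=f(U)$. By Proposition~\ref{p:mono}, a level $i$-step is admissible, its reverse is a level $i$-step, and $v_j(W)$ is the image of $v_j(U)$ for $j\ne i$.

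\subsection{Completing a square}

\begin{lemma}\label{l:square}
Let $i<j$, let $U\to W$ be an $i$-step and $U\to V$ a $j$-step. Put $Z=W\cdot U^{-1}\cdot V$.
\begin{enumerate}
\item If $U\to W$ is level, then left multiplication by $W\cdot U^{-1}$ takes $j$-layouts at $U$ to $j$-layouts at $W$, so $W\to Z$ is a $j$-step. If $U\to V$ is level, then right multiplication by $U^{-1}\cdot V$ takes $i$-layouts at $U$ to $i$-layouts at $V$, so $V\to Z$ is an $i$-step.
\item If both given steps are level, then so are $W\to Z$ and $V\to Z$.
\item Otherwise $f(Z)<f(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{l:step}(1). For the rest, let the steps replace $x_0=v_i(U)$ by $x$ and $y_0=v_j(U)$ by $y$. Choose a relation $p$ containing $x_0,x$ and a relation $q$ containing $y_0,y$. Let $L$ be the part of $U$ before $x_0$, $R$ the part after $y_0$, and $G$ the part between them. Thus $G=1$ exactly when $x_0$ and $y_0$ are neighbours.

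(2) Put $x_1=v_i(V)$ and $y_1=v_j(W)$. Then
\[
W=L\,\bar x\,G\,y_1R,\qquad V=L\,x_1G\,\bar y\,R,
\]
where $\bar x$ is the part of $x$ outside $y_1$, and $\bar y$ is the part of $y$ outside $x_1$. By Corollary~\ref{c:virt}(2), $\bar x$ and $\bar y$ have measure at least $\tau-2$.

By Lemma~\ref{l:basic}(1), $p'=p\cdot x_0^{-1}\cdot x_1$ and $q'=y_1\cdot y_0^{-1}\cdot q$ are relations. They contain $x_1$ and $y_1$, so they fit $(L,G\bar yR)$ and $(L\bar xG,R)$ respectively. They also contain $x'=x\cdot x_0^{-1}\cdot x_1$ and $y'=y_1\cdot y_0^{-1}\cdot y$, and
\[
Z=L\cdot x'\cdot G\bar yR=L\bar xG\cdot y'\cdot R .
\]

We claim that $x'$ begins with $\bar x$ and $y'$ ends with $\bar y$. If $G\ne1$, then $x'=x=\bar x$ and $y'=y=\bar y$. If $G=1$, then $x'\bar y=\bar xy'$, and both sides are reduced by Lemma~\ref{l:fit}(1). So the claim can fail only if $x'$ is a proper prefix of $\bar x$. In that case $x'\rho$ is a prefix of $x$, where $\rho$ is the first letter of $\bar y$. Cancelling the rest of $x$ by Condition~\ref{c:comp}, we find that $p\cdot x^{-1}\cdot x'\rho=p'\cdot\rho$ is a relation. This is impossible, because $p'$ fits $(L,\bar yR)$.

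So $x'$ and $y'$ have measure at least $\tau-2$, and they are maximal occurrences in $Z$ by Lemma~\ref{l:fit}(1). The replacement $Z\to V$ of $x'$ by $x_1$ is admissible, and the image of $y'$ is the virtual member $y$. By Corollary~\ref{c:virt}(1), $y'$ is virtual. Hence $W\to Z$ is level, and $f(Z)=f(U)=f(V)$.

(3) Suppose first that $U\to W$ is level and $U\to V$ is not. If $W\to Z$ were level, then (2), applied to $W\to U$ and $W\to Z$, would give $f(V)=f(U)$. So $f(Z)<f(U)$. The case in which only $U\to V$ is level is symmetric.

Now suppose that neither step is level. As in~\cite[Section 7.3]{AKPR}, we pass through a monomial of $q$ of measure at least $\tau+1$. Replacing $y_0$ by it is a level step $U\to U^*$, and $U^*\to V$ is a $j$-step. Put $W^*=W\cdot U^{-1}\cdot U^*$. By (1) and the case just treated, $U^*\to W^*$ is an $i$-step that is not level. Also $Z=W^*\cdot U^{*-1}\cdot V$. We may therefore assume that $\Lambda(y_0)\ge\tau+1$. Write $y_0=sw$, where $s$ is the overlap with $x_0$. Then $\Lambda(w)\ge\tau$.

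If $x\ne1$, the image of $y_0$ in $W$ contains $w$, so it is a member. By Lemma~\ref{l:step}(1), $Z$ comes from $W$ by replacing this member. Hence $f(Z)\le f(W)<f(U)$.

If $x=1$, then $U=Lx_0GwR$ and $Z=L\cdot G\cdot(s^{-1}\cdot y)\cdot R$. Here $s^{-1}\cdot y\in\Mon$ by Condition~\ref{c:comp}, and $w$ is a large occurrence in $GwR$. Lemma~\ref{l:cov}(1) gives
\[
N(Z)\le N(L)+N(G)+1+N(R)=N(U)-1.\qedhere
\]
\end{proof}

Let $\cL_i(U)$ be the set of monomials reachable from $U$ by level $i$-steps. Let $\cT_i(U)$ be the set of $i$-layouts at the elements of $\cL_i(U)$, and let $E_i(U)$ be its linear span. These three objects do not change when $U$ is exchanged for another element of $\cL_i(U)$. A monomial of a layout from $\cT_i(U)$ either lies in $\cL_i(U)$ or has smaller $f$-characteristic than $U$.

\begin{corollary}\label{c:product}
Let $i<j$.
\begin{enumerate}
\item If $W\in\cL_i(U)$, then left multiplication by $W\cdot U^{-1}$ maps $\cL_j(U)$ onto $\cL_j(W)$. It maps the $j$-layouts at each $V\in\cL_j(U)$ onto those at $W\cdot U^{-1}\cdot V$, and hence $E_j(U)$ onto $E_j(W)$. If $V\in\cL_j(U)$, then right multiplication by $U^{-1}\cdot V$ acts in the same way on $\cL_i(U)$, its $i$-layouts and $E_i(U)$.
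\item Let $W$ and $V$ be monomials of layouts from $\cT_i(U)$ and $\cT_j(U)$ respectively. If $f(W)<f(U)$ or $f(V)<f(U)$, then $f(W\cdot U^{-1}\cdot V)<f(U)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By composing multiplications, we may assume that $U\to W$ is a single level step. Apply Lemma~\ref{l:square}(1),(2) along a chain of level $j$-steps from $U$ to $V$. The multiplier is $W\cdot U^{-1}$ at every stage. Reversing the step $U\to W$ shows that the maps are onto. The second half is symmetric.

(2) There are an $i$-step $W_0\to W$ and a $j$-step $V_0\to V$ with $W_0\in\cL_i(U)$ and $V_0\in\cL_j(U)$. Put $U_0=W_0\cdot U^{-1}\cdot V_0$. By (1), $f(U_0)=f(U)$, and
\[
U_0\to W\cdot U^{-1}\cdot V_0,\qquad U_0\to W_0\cdot U^{-1}\cdot V
\]
are an $i$-step and a $j$-step, not both level. Apply Lemma~\ref{l:square}(3) to them.
\end{proof}

\subsection{The role of the Isolation Axiom}

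For $0\le i\le\NVirt(U)$, let $[U]_i$ be the class of monomials reachable from $U$ by level steps in positions greater than $i$. For $i\ge1$, let $\bar v_i(U)$ be $v_i(U)$ without its overlap with $v_{i+1}(U)$, if the latter exists. By Lemma~\ref{l:step}, the word $\bar v_i(U)$ depends only on $[U]_i$. By the same lemma, no level step changes whether $v_i$ and $v_{i+1}$ are neighbours.

\begin{lemma}\label{l:iso}
\begin{enumerate}
\item If $W\in[U]_i$ and $i<\NVirt(U)$, then $W\in[V]_{i+1}$ for some $V\in\cL_{i+1}(U)$.
\item Distinct elements of $\cL_i(U)$ lie in distinct classes $[\,\cdot\,]_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{l:square}(2), two successive level steps in different positions can be interchanged. Move all $(i+1)$-steps to the front.

(2) It suffices to show that $W\in\cL_i(U)\cap[U]_i$ implies $W=U$. Write $U=LxR$ and $W=Lx'R$, where $x=v_i(U)$ and $x'=v_i(W)$. Then $x\approx x'$ and $\bar v_i(U)=\bar v_i(W)$. If $x$ has no virtual right neighbour, this already says that $x=x'$.

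Otherwise let $c$ be the core of $v_{i+1}(U)$, so that $\Lambda(c)\ge\tau-2$. Level $i$-steps change $v_{i+1}$ only in its overlap with $v_i$. Hence
\[
v_{i+1}(U)=scr,\qquad v_{i+1}(W)=s'cr,
\]
where $s$ and $s'$ are the overlaps with $x$ and $x'$, and $r$ is the overlap with the next virtual member, if there is one. Take $V$ as in (1). Then $\bar v_{i+1}(V)=\bar v_{i+1}(W)=s'c$, so $v_{i+1}(V)=s'cr'$ for a piece $r'$. Since $V\in\cL_{i+1}(U)$, we have $scr\approx s'cr'$.

The words $xc$ and $x'c$ are subwords of $U$ and $W$. So $x$, $sc$ are maximal occurrences in the first, and $x'$, $s'c$ in the second. Finally,
\[
x\cdot s^{-1}=\bar v_i(U)=\bar v_i(W)=x'\cdot s'^{-1}.
\]
Condition~\ref{c:iso} now forces $x=x'$.
\end{proof}

\section{The structure of the ideal. Proofs of the theorems}\label{s:main}

For each $i\ge0$ choose a well-order on the classes $[\,\cdot\,]_i$. For $i\ge1$ we require that classes with smaller $\Lambda(\bar v_i)$ come first. Compare monomials lexicographically by the tuples
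\[
\bigl(f(U),\,[U]_0,\,[U]_1,\dots,[U]_m\bigr),\qquad m=\NVirt(U).
\]
Since $[U]_m=\{U\}$, this is a well-order $<$ on $\Fr$. The elements of $\cL_i(U)$ agree in all entries before $[\,\cdot\,]_i$. By Lemma~\ref{l:iso}(2), they differ in that entry. Steps in later positions do not change these entries, so
\begin{equation}\label{e:order}
W\in\cL_i(U),\quad W<U,\quad j>i,\quad Z\in\cL_j(W)\quad\Longrightarrow\quad Z<U.
\end{equation}

\begin{lemma}\label{l:top}
The highest monomial $X$ of a non-zero $e\in E_i(U)$ lies in $\cL_i(U)$, and $v_i(X)$ is a member.
\end{lemma}

\begin{proof}
Write $U=Lv_i(U)R$. Then $e=L\cdot d\cdot R$, where $d$ is a linear combination of relations that fit $(L,R)$. By Condition~\ref{c:sc}, $d$ contains some $a$ with $\Lambda(a)\ge\tau+1$. It is a member in $LaR$, so $LaR\in\cL_i(U)$ and $\Lambda(\bar v_i(LaR))\ge\tau$. Since $X\ge LaR$, we get $X\in\cL_i(U)$ and $\Lambda(\bar v_i(X))\ge\tau$.
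\end{proof}

A \emph{reducer of $U$} is an element of some $E_i(U)$ whose highest monomial is $U$, with coefficient $1$. Let $\I_{<U}$ be the span of the reducers of monomials smaller than $U$. By Lemma~\ref{l:top}, a non-zero element of any space $E_i(V)$ is a multiple of a reducer. So it lies in $\I_{<U}$ whenever all its monomials are smaller than $U$.

\begin{lemma}[\textbf{Main Lemma}]\label{l:main}
If $e$ and $e'$ are reducers of $U$, then $e-e'\in\I_{<U}$.
\end{lemma}

\begin{proof}
Let $e\in E_i(U)$ and $e'\in E_j(U)$. If $i=j$, the claim is clear, so let $i<j$. We have
\begin{equation}\label{e:syz}
e-e'=(e-U)\cdot U^{-1}\cdot e'-e\cdot U^{-1}\cdot(e'-U).
\end{equation}
Let $W$ be a monomial of $e$ and $V$ a monomial of $e'$, not both equal to $U$. Then $W\cdot U^{-1}\cdot V<U$. This is evident if $W=U$. It follows from Corollary~\ref{c:product}(2) if $f(W)<f(U)$ or $f(V)<f(U)$. In the remaining case it follows from Corollary~\ref{c:product}(1) and~\eqref{e:order}.

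Consider the term $W\cdot U^{-1}\cdot e'$, where $W\ne U$. If $f(W)=f(U)$, it lies in $E_j(W)$ by Corollary~\ref{c:product}(1), and therefore in $\I_{<U}$. If $f(W)<f(U)$, expand $e'$ in layouts $T\in\cT_j(U)$. Each $W\cdot U^{-1}\cdot T$ is a layout of a member by Lemma~\ref{l:fit}(3), and its monomials are smaller than $U$ by Corollary~\ref{c:product}(2). So again the term lies in $\I_{<U}$.

The same two cases show that $e\cdot U^{-1}\cdot V\in\I_{<U}$ for $V\ne U$. Hence the right side of~\eqref{e:syz} lies in $\I_{<U}$.
\end{proof}

\begin{proposition}\label{p:lead}
The highest monomial of every non-zero $g\in\I$ has a reducer.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:fit}(3) and~\ref{l:top}, $g$ is a linear combination of reducers. Choose one in which the greatest monomial $U$ whose reducers occur is as small as possible. By Lemma~\ref{l:main}, $g\in\lambda e+\I_{<U}$ for a single reducer $e$ of $U$ and some $\lambda\in k$. By minimality $\lambda\ne0$, so $U$ is the highest monomial of $g$.
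\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:closed}}]
Call a layout \emph{good} if it is a layout of a member of a monomial from $Y$. Good layouts lie in $kY\cap\I$, because $Y$ is closed.

Conversely, let $0\ne g\in kY\cap\I$ have highest monomial $U$, and let $e\in E_i(U)$ be a reducer of $U$. Expand $e$ in layouts from $\cT_i(U)$, and write $e=e_1+e_2$, where $e_1$ collects the good ones. (A similar separation of relations by their long monomials is used in~\cite{At}.)

Suppose that $e_2\ne0$, and let $X$ be its highest monomial. By Lemma~\ref{l:top}, one of the layouts making up $e_2$ is a layout of the member $v_i(X)$ of $X$. It is not good, so $X\notin Y$. Thus $X\ne U$, and $X$ does not occur in $e_1$. It therefore occurs in $e$, which gives $X<U$.

In every case, then, $U$ is the highest monomial of $e_1$. Subtracting a multiple of $e_1$ from $g$ leaves an element of $kY\cap\I$ that is zero or has a smaller highest monomial. Since $<$ is a well-order, induction completes the proof.
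\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}}]
Let $Y=\{U\mid f(U)\le t(n)\}$. By Proposition~\ref{p:mono}, $Y$ is closed under replacements of virtual members. So all the polynomials listed in Theorem~\ref{t:main} lie in $\Ft_n(k\Fr)\cap\I$. Members are virtual, so by Theorem~\ref{t:closed} these polynomials span the intersection.
\end{proof}

\section{A basis of $k\Fr/\I$ and greedy reduction}\label{s:basis}

\begin{corollary}
\begin{enumerate}
\item The monomials that have no reducer form a basis of $k\Fr/\I$. They include all monomials without members, in particular $1$. Hence $k\Fr/\I\ne0$.
\item Starting from $g\in k\Fr$, repeatedly cancel the highest monomial by a multiple of any of its reducers, for as long as this is possible. Every such run is finite, and it ends at $0$ if and only if $g\in\I$.
\end{enumerate}
\end{corollary}

\begin{proof}
The monomials without reducers span the quotient by induction on $<$, and are independent by Proposition~\ref{p:lead}. A monomial that has a reducer has a member, by Lemma~\ref{l:top}. In (2), each step lowers the highest monomial and preserves the class modulo $\I$. By Proposition~\ref{p:lead}, a run cannot stop at a non-zero element of $\I$.
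\end{proof}

Part (2) is the counterpart, for our order, of the greedy algorithm of~\cite[Section 10]{AKPR}. As there, carrying it out requires an oracle that supplies the reducing polynomials.

Finally we recover the description of the graded components from~\cite[Sections 8 and 9]{AKPR}. Put $\Ft_n=\Ft_n(k\Fr)$ and $\Ft_{-1}=0$. Let $\overline E_i(U)\subseteq k\cL_i(U)$ be obtained from $E_i(U)$ by deleting the monomials of $f$-characteristic less than $f(U)$.

\begin{corollary}
There is an isomorphism of vector spaces
\[
(\Ft_n+\I)/(\Ft_{n-1}+\I)\;\cong\;\bigoplus_U\ \bigotimes_{i=1}^{\NVirt(U)}k\cL_i(U)/\overline E_i(U),
\]
where $U$ runs over representatives of the classes $[U]_0$ with $f(U)=t(n)$. An empty tensor product is $k$.
\end{corollary}

\begin{proof}
The left side is $\Ft_n/(\Ft_{n-1}+\Ft_n\cap\I)$. By Theorem~\ref{t:main}, it is the direct sum over $U$ of the quotients of $k[U]_0$ by the span of all $\overline E_i(Z)$ with $Z\in[U]_0$.

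Fix $U$, and put $m=\NVirt(U)$. Given $W_i\in\cL_i(U)$ for $1\le i\le m$, set $Z_0=U$ and $Z_i=Z_{i-1}\cdot U^{-1}\cdot W_i$. By Corollary~\ref{c:product}(1) and induction, $Z_i$ runs through $\cL_i(Z_{i-1})$ as $W_i$ runs through $\cL_i(U)$. So $(W_1,\dots,W_m)\mapsto Z_m$ maps $\prod_i\cL_i(U)$ to $[U]_0$. This map is onto by Lemma~\ref{l:iso}(1), and injective by Lemma~\ref{l:iso}(2). Corollary~\ref{c:product}(1) also gives
\[
\overline E_i(Z_m)=Z_{i-1}\cdot U^{-1}\cdot\overline E_i(U)\cdot Z_i^{-1}\cdot Z_m .
\]
Under the bijection, this space corresponds to $W_1\otimes\dots\otimes\overline E_i(U)\otimes\dots\otimes W_m$. The quotient by all these spaces is the stated tensor product.
\end{proof}

\section{Table of notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$\Rel$, $\I$, $\Mon$ & relations, their ideal, their monomials & Section~\ref{s:axioms}\\
$\Lambda$, $\tau$, $\approx$ & measure, threshold, chains of incidence & Section~\ref{s:axioms}\\
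$N=\MinCov$ & size of a minimal covering & Section~\ref{s:repl}\\
$\NVirt$, $f$, $\Ft_n$ & virtual member count, characteristic, filtration & Section~\ref{s:virtual}\\
$v_i$, $\bar v_i$ & $i$-th virtual member, its trimmed form & Section~\ref{s:two}\\
$\cL_i$, $\cT_i$, $E_i$ & monomials and dependencies in position $i$ & Section~\ref{s:two}\\
$[U]_i$ & class under level steps beyond position $i$ & Section~\ref{s:two}\\
$\I_{<U}$ & span of the reducers below $U$ & Section~\ref{s:main}
\end{tabular}
\end{center}

\end{document}
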